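\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

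\title[Twisted higher-rank Bratteli diagrams]
{Ordered $K$-theory of twisted higher-rank Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $K$-theory of the twisted $C^*$-algebra of a rank-$(k+1)$ Bratteli diagram
for every $k$ and every $2$-cocycle. The order is given explicitly unless $k\ge4$ and a
vertex corner has a finite-dimensional representation. We then determine exactly which
unital A$\TT$ algebras of real rank zero, simple or not, are Morita equivalent to the
$C^*$-algebra of a rank-2 Bratteli diagram. These include, up to Morita equivalence, all
twisted algebras of real rank zero associated to the rank-3 diagrams of Pask, Sierakowski
and Sims. Without real rank zero the conclusion fails, even for simple algebras.
\end{abstract}

\maketitle

\section{Introduction}

Elliott proved that A$\TT$ algebras of real rank zero are classified by ordered $K$-theory
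\cite{Ell93}. This makes it possible to compare different combinatorial models for such
algebras by computing invariants. Directed graphs give few models, because a simple graph
algebra is AF or purely infinite \cite{KPR}. The $k$-graphs of Kumjian and Pask \cite{KP}
give many more. Pask, Raeburn, R{\o}rdam and Sims \cite{PRRS} showed that the algebra of a
rank-2 Bratteli diagram is A$\TT$, and that its $K_1$-group embeds in its $K_0$-group with
torsion quotient. They described the attainable $K$-groups as those admitting a
presentation by two sequences of matrices intertwined by diagonal matrices. Kumjian, Pask
and Sims \cite{KPS08} replaced cycles by higher-dimensional tori, and found untwisted
$3$-graph algebras lying outside this class.

Twisting by a $2$-cocycle \cite{KPS15} does not change the $K$-groups if the cocycle is
the exponential of a real one \cite{KPS13}, but it can change their order \cite{KPS16}.
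The work closest to ours is that of Pask, Sierakowski and Sims \cite{PSS}. They associate
a $3$-graph $\Lambda_E$ to a weighted Bratteli diagram $E$, and twist it by the cocycle
$d_*c^3_\theta$ determined by one irrational angle. Their main theorem
\cite[Theorem~5.4]{PSS} computes the ordered $K$-theory. They deduce that the twisted
algebra, if simple, is Morita equivalent to the algebra of a rank-2 Bratteli diagram
\cite[Corollary~5.13]{PSS}.

In this paper we carry out the computation for all ranks, all finite tori and all
cocycles. We also give a necessary and sufficient condition for an algebra of real rank
zero in this class to come from a rank-2 Bratteli diagram. It shows that the corollary
just quoted needs neither simplicity nor a special cocycle, provided that the algebra has
real rank zero. That proviso cannot be removed. We do not obtain a criterion for algebras
of nonzero real rank, where $K$-theory is no longer a complete invariant.

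\smallskip

Section~\ref{sec:pairs} is algebraic. We prove a version of the Effros--Handelman--Shen
theorem \cite{EHS} for an inclusion of dimension groups with torsion quotient
(Theorem~\ref{thm:pairs}). It identifies intrinsically the inclusions that have a
presentation of the kind used in \cite{PRRS}.

In Section~\ref{sec:K} we define rank-$(k+1)$ Bratteli diagrams and compute their twisted
$K$-theory (Theorem~\ref{thm:K}). The argument of \cite{PSS} finds the connecting maps in
$K_0$ by using the trace. We use Connes' Chern character instead, whose range was found by
Elliott \cite{Ell84}. In these coordinates each partial connecting map is multiplication
by an integer, in $K_0$ and $K_1$ alike. In Section~\ref{sec:traces} we characterise real
rank zero in terms of traces and show that it implies an A$\TT$ decomposition.

In Section~\ref{sec:range} we determine which unital A$\TT$ algebras of real rank zero are
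realised by rank-2 Bratteli diagrams (Theorem~\ref{thm:range}), and apply the result to
diagrams of coverings in every rank (Theorem~\ref{thm:cover} and Corollary~\ref{cor:PSS}).
Section~\ref{sec:eg} contains examples marking the limits of this application. In
particular, each rank produces a simple algebra that is not Morita equivalent to the
twisted algebra of any Bratteli diagram of smaller rank.

\section{Preliminaries and notation}

In this section we fix notation and state the results that we quote.

\subsection{Twisted \texorpdfstring{$k$}{k}-graph algebras}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d\colon\Lambda\to\NN^k$ such that each path of degree $m+n$ is, in exactly one way, a
product of a path of degree $m$ and a path of degree $n$. Our $k$-graphs are row-finite
with no sources: each vertex $x$ is the range of a finite nonempty set $x\Lambda^n$ of
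paths of each degree $n$. We write $Z^2(\Lambda,\TT)$ for the group of $\TT$-valued
functions $c$ on composable pairs that equal $1$ when either argument is a vertex and
satisfy $c(\lambda,\mu)c(\lambda\mu,\nu)=c(\mu,\nu)c(\lambda,\mu\nu)$. The algebra
$C^*(\Lambda,c)$ is universal for partial isometries $s_\lambda$ such that the $s_x$,
$x\in\Lambda^0$, are mutually orthogonal projections and
\[
s_\mu s_\nu=c(\mu,\nu)s_{\mu\nu},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad
s_x=\sum_{\lambda\in x\Lambda^n}s_\lambda s_\lambda^*.
\]
The $s_\lambda$ are nonzero, the $s_\mu s_\nu^*$ span a dense subspace, and there is a
gauge action $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$ \cite{KPS15}.

\subsection{Noncommutative tori}
Let $S\le\ZZ^k$ have finite index, and let $\theta$ be an alternating bilinear form on
$\RR^k$. We write $\Tt(S,\theta)$ for the twisted group $C^*$-algebra of $S$ whose
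canonical unitaries satisfy $U_hU_{h'}=e^{2\pi i\theta(h,h')}U_{h'}U_h$. The torus $\TT^k$
acts by $U_h\mapsto z^hU_h$. Averaging gives the only invariant state $\tr$, which is a
faithful trace. Hence a nonzero equivariant homomorphism out of $\Tt(S,\theta)$ is
injective. Let $Z=\{h\in S:\theta(h,S)\subseteq\ZZ\}$. The $U_h$ with $h\in Z$ generate the
centre $C(\widehat Z)$, and every trace vanishes on the other $U_h$. We call $\theta$
\emph{rational} if $\theta(S,S)\subseteq\QQ$.

On the exterior algebra $\Ext\RR^k$, let $\varepsilon_f$ be left multiplication by a
vector $f$, let $\iota_\eta$ be contraction with a functional $\eta$, and let
\[
\iota_\theta(h_1\wedge\dots\wedge h_p)=\sum_{i<j}(-1)^{i+j-1}\theta(h_i,h_j)\,
h_1\wedge\cdots\widehat{h_i}\cdots\widehat{h_j}\cdots\wedge h_p.
\]
We write $\rho\colon\Ext\RR^k\to\RR$ for the component of degree zero.

Suppose that $\TT^k$ acts on a unital $C^*$-algebra $D$, with generating derivations
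$\partial_i$, and that $\tau$ is an invariant bounded trace. Put
$\partial a=\sum_i\partial_i(a)\otimes e_i$. Connes' Chern character \cite{Con} is the
homomorphism $\ch_\tau\colon K_0(D)\to\Ext^{\ev}\RR^k$ given on smooth projections by
\[
\ch_\tau[p]=\sum_j\kappa_j\,\tau\big(p(\partial p\wedge\partial p)^j\big),
\]
where the $\kappa_j$ are universal constants and $\kappa_0=1$. We fix their signs so that
(1) below holds as written.

\begin{thm}\label{thm:tori}
Let $\Tt=\Tt(S,\theta)$.
\begin{enumerate}
\item \textup{(\cite{Ell84}; see also \cite{Rie})} The map $\ch_{\tr}$ is an isomorphism
of $K_0(\Tt)$ onto $\exp(\iota_\theta)\Ext^{\ev}S$.
\item \textup{(\cite[Theorem~6.1]{Rie})} If $\theta$ is not rational, then every class in
$K_0(\Tt)$ of strictly positive trace is positive.
\item \textup{(\cite[Theorem~3.1]{EL}, \cite{Phi})} There is a simple stable A$\TT$ algebra
$D$ such that $\Tt\otimes\Kk\cong C(\widehat Z)\otimes D$. If $\theta$ is rational, then
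$\widehat Z\cong\TT^k$ and $D=\Kk$.
\end{enumerate}
\end{thm}

By composing with a homeomorphism of $\widehat Z$, we may take the isomorphism in~(3) to be
$C(\widehat Z)$-linear.

To include $K_1$, apply the Chern character to $D\otimes C(\TT)$ with the product action
and trace. We have $K_0(D\otimes C(\TT))=K_0(D)\oplus K_1(D)$ and
$\Ext^{\ev}\RR^{k+1}=\Ext^{\ev}\RR^k\oplus(\Ext^{\odd}\RR^k\wedge e_{k+1})$. The character
respects these decompositions: its first component is the average over $\TT$ of the
characters of the point evaluations, and its second vanishes on constant projections. So we
obtain a graded map $\ch_\tau\colon K_*(D)\to\Ext\RR^k$. Theorem~\ref{thm:tori}(1) for
$\Tt(S\oplus\ZZ,\theta\oplus0)$ gives
\begin{equation}\label{eq:Elliott}
\ch_{\tr}\colon K_*(\Tt(S,\theta))\xrightarrow{\ \cong\ }\exp(\iota_\theta)\Ext S.
\end{equation}
The defining formula shows that $\ch_\tau$ is linear in $\tau$, and that
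\begin{equation}\label{eq:natural}
\ch_\tau\circ\,\phi_*=\ch_{\tau\circ\phi}
\end{equation}
for every equivariant homomorphism $\phi$, unital or not.

\subsection{A\texorpdfstring{$\TT$}{T} algebras}
A \emph{circle algebra} is a finite direct sum of matrix algebras over $C(\TT)$. Circle
algebras are semiprojective \cite{Lor}, and their sequential direct limits are the
\emph{A$\TT$ algebras}. We use the following facts.

\begin{enumerate}
\item[(A1)] Let $B$ be a direct limit of finite direct sums of algebras $pM_n(C(X))p$,
where the $X$ are compact metric spaces of bounded dimension. If every ideal of $B$ is
generated by projections and $K_*(B)$ is torsion free, then $B$ is A$\TT$ \cite{GJLP}.

\item[(A2)] Let $B$ be a unital A$\TT$ algebra. It has stable rank one, and its Cuntz
semigroup is almost unperforated, since this holds for circle algebras \cite{Rob} and the
Cuntz semigroup preserves direct limits \cite{CEI}. So if $a,b$ are positive matrices over
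$B$, $b$ is full, and $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$, then
$a\precsim b$ \cite{Ror}. Here $d_\tau(a)=\lim_n\tau(a^{1/n})$. Moreover, $B$ has real rank
zero if every Cuntz class is the supremum of an increasing sequence of classes of
projections \cite{CEI}.

\item[(A3)] Let $B$ be an A$\TT$ algebra of real rank zero. Then so are its ideals and
quotients, $K_0(B)$ is a dimension group, and its order ideals are the groups $K_0(I)$ for
ideals $I$ of $B$. Each $K_*(I)$ embeds in $K_*(B)$ with torsion-free quotient $K_*(B/I)$.
Two such algebras are Morita equivalent if there are an order isomorphism of their
$K_0$-groups and an isomorphism of their $K_1$-groups such that the second carries
$K_1(I)$ onto $K_1(I')$ whenever the first carries $K_0(I)$ onto $K_0(I')$. This is
Elliott's theorem \cite{Ell93} for the stabilisations: in his order on $K_0\oplus K_1$, the
pair $(x,y)$ is positive exactly when $x\ge0$ and $y$ lies in $K_1$ of the ideal generated
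by $x$.
\end{enumerate}

\section{Pairs of dimension groups}\label{sec:pairs}

A \emph{dimension group} is a countable directed unperforated ordered abelian group with
Riesz interpolation. Equivalently, it is the limit of a sequence of groups $\ZZ^r$ with the
coordinatewise order \cite{EHS}. By a \emph{pair} $(G,H)$ we mean a dimension group $H$
together with a group $G$ such that $H\subseteq G\subseteq V:=H\otimes\QQ$. We order $V$,
and hence $G$, by the cone $\QQ_{\ge0}H^+$. A morphism of pairs is a positive homomorphism
of the larger groups that respects the smaller ones. A pair is \emph{diagonal} if it has
the form
\[
\Big(\bigoplus_{l=1}^r\tfrac1{t_l}\ZZ,\ \ZZ^r\Big),\qquad t_l\in\NN\setminus\{0\}.
\]

An \emph{ideal} of $V$ is the rational span $I$ of an order ideal of $H$. We put
$G_I=G\cap I$ and $H_I=H\cap I$, and regard $G_I/H_I$ as a subgroup of $G/H$. Recall that a
subgroup $C'$ of an abelian group $C$ is \emph{pure} if $C'\cap tC=tC'$ for all $t\ge1$.
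Thus $G_I/H_I$ is pure in $G/H$ exactly when
\begin{equation}\label{eq:pure}
y\in G\text{ and }ty\in H+I\quad\Longrightarrow\quad t(y-g)\in H\text{ for some }g\in G_I.
\end{equation}

\begin{thm}\label{thm:pairs}
For a pair $(G,H)$ the following are equivalent.
\begin{enumerate}
\item $(G,H)$ is the direct limit of a sequence of diagonal pairs.
\item $G$ is a dimension group, and $G_I/H_I$ is pure in $G/H$ for every ideal $I$.
\item $G_{I+J}=G_I+G_J$ and $G_I/H_I$ is pure in $G/H$, for all ideals $I$ and $J$.
\end{enumerate}
\end{thm}

\begin{rmk}
Condition~(3) is automatic if $H$ is simple. In general purity cannot be omitted from~(2).
Order $G=\ZZ^2$ lexicographically so that $G_I=\ZZ\oplus0$ is an order ideal, and let $H$ be
generated by $(2,0)$ and $(1,2)$. Both groups are totally ordered, and so are dimension
groups, but $G_I/H_I$ is the subgroup of order two in $G/H\cong\ZZ/4\ZZ$.
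\end{rmk}

The theorem rests on the following analogue of Shen's factorisation criterion \cite{Shen}.
We write $u\otimes y$ for the map $x\mapsto u(x)y$.

\begin{lemma}\label{lem:shen}
Suppose that $(G,H)$ satisfies condition~\textup{(3)}. Let $F$ be a free abelian group
generated by elements $x_1,\dots,x_r$, not necessarily independent, and let $F_0\le F$ have
finite index. Let $\phi\colon F\to G$ be a homomorphism with $\phi(F_0)\subseteq H$ and
$\phi(x_i)\ge0$ for all $i$. Then $\phi$ is a finite sum $\sum_lu_l\otimes y_l$, where
$u_l\in\Hom(F,\ZZ)$, $u_l(x_i)\ge0$ for all $i$, $y_l\in G^+$, and there are integers
$t_l\ge1$ with $u_l(F_0)\subseteq t_l\ZZ$ and $t_ly_l\in H$.
\end{lemma}
\begin{proof}
Let $N=\Hom(F,\ZZ)$ and $N_0=\Hom(F_0,\ZZ)$, so that
$N\subseteq N_0\subseteq N_\QQ:=\Hom(F,\QQ)$. Choose $T\ge1$ with $TN_0\subseteq N$, and let
$\sigma=\{u\in N_\QQ:u(x_i)\ge0\text{ for all }i\}$. Call $u\otimes y$ \emph{elementary} if,
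for some divisor $t$ of $T$,
\[
u\in\sigma\cap N\cap tN_0,\qquad y\in G^+,\qquad ty\in H.
\]
Call a finite sum of elementary maps \emph{decomposable}. We show that $\phi$ is
decomposable in five steps.

(1) We first choose constants that depend only on $F$, $F_0$ and the $x_i$. Each monoid
$\sigma\cap N\cap tN_0$ is finitely generated by Gordan's lemma. So there is a finite list
$(u_l,t_l)$ such that, for any pair, the decomposable maps are precisely the sums
$\sum_lu_l\otimes y_l$ with $y_l\in G^+$ and $t_ly_l\in H$. Let $K=\max_i\sum_lu_l(x_i)$.

For $R\subseteq\{1,\dots,r\}$, let $N^R=\{u\in N_\QQ:u(x_i)=0\text{ for }i\notin R\}$. Call
$R$ \emph{admissible} if some element of $N^R$ is strictly positive on every $x_i$ with
$i\in R$. For each admissible $R$, use the elementary divisor theorem to choose a basis
$w_1,\dots,w_d$ of $N\cap N^R$ and divisors $q_j$ of $T$ such that the $w_j/q_j$ form a
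basis of $N_0\cap N^R$. Also choose $z\in TN\cap N^R$ with $z(x_i)\ge|w_j(x_i)|$ for all
$i,j$. Fix an integer $M$ such that
\begin{equation}\label{eq:M}
M>K+2d\,z(x_i)\quad\text{for all $i$ and all admissible $R$.}
\end{equation}

(2) Suppose that $\phi$ is not decomposable. For an ideal $I$, the images of $G$ and $H$ in
$V/I$ form a pair that again satisfies~(3). A decomposition of $\phi$ modulo $I$ is
witnessed by finitely many elements of $I$. So Zorn's lemma gives an ideal that is maximal
among those modulo which $\phi$ is not decomposable. Passing to the quotient, we may assume
that $V\ne0$ and that $\phi$ is decomposable modulo every nonzero ideal.

(3) Present $H$ by a Bratteli diagram in which every vertex has nonzero image in $H$. We use
the same letter for a vertex and its image, and count a vertex among its own descendants.
Each element of $V$ is represented by a rational vector at some stage. Its coordinates at
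later stages are obtained by applying the connecting maps, and any two representatives
eventually agree. In particular, from some stage onwards we have
$\phi=\sum_a\phi_a\otimes a$, where $a$ runs over the vertices of a stage and
$\phi_a\in\sigma\cap N_0$.

The quantity $\sum_i\min\{\phi_b(x_i),M\}$ takes only finitely many values. Choose a vertex
$b$ that maximises it, and let $R=\{i:\phi_b(x_i)\ge M\}$. If $a$ is a descendant of $b$,
joined to it by $n(a)\ge1$ paths, then $\phi_a(x_i)\ge n(a)\phi_b(x_i)$ for all $i$. So
maximality gives
\begin{equation}\label{eq:frozen}
\phi_a(x_i)\ge M\quad(i\in R),\qquad
\phi_a(x_i)=n(a)\phi_b(x_i)=\phi_b(x_i)\quad(i\notin R).
\end{equation}
Let $I\ne0$ be the ideal spanned by the descendants of $b$. Let $I^\perp$ be the ideal
spanned by the vertices that have no descendant in common with $b$. Then $I\cap I^\perp=0$.
For $i\notin R$, the element $\phi(x_i)-\phi_b(x_i)b$ has nonnegative coordinates, and they
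vanish at every descendant of $b$. Hence it lies in $I^\perp$, and
$\phi(x_i)\in I+I^\perp$.

(4) By Step~(2) and \eqref{eq:pure}, there are $y_l\in G$, positive modulo $I$, such that
$t_ly_l\in H$ and
\[
\phi':=\phi-\sum_lu_l\otimes y_l
\]
takes values in $I$. Suppose that $u_l(x_i)>0$ for some $i\notin R$. Then
$0\le y_l\le\phi(x_i)$ modulo $I$, so $y_l\in I+I^\perp$. Since
$G_{I+I^\perp}=G_I\oplus G_{I^\perp}$ and $H_{I+I^\perp}=H_I\oplus H_{I^\perp}$, we may
replace each such $y_l$ by its component in $I^\perp$.

Now pass to a stage so late that the following hold: each $t_ly_l$ has integer coordinates;
each $y_l$ has nonnegative coordinates off the descendants of $b$; the $y_l$ just replaced
have zero coordinates at the descendants of $b$; and $\phi'$ is supported on the descendants
of $b$. From now on $a$ ranges over the descendants of $b$ at this stage. Replace the
coordinate of each $y_l$ at each $a$ by its fractional part. This alters $y_l$ by an element
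of $H_I$, preserves the four properties, and makes $y_l$ positive. So each $u_l\otimes y_l$
is elementary. By \eqref{eq:frozen}, we have $\phi'=\sum_a\phi'_a\otimes a$ with
$\phi'_a\in N_0$ and
\[
\phi'_a(x_i)\ge M-K\quad(i\in R),\qquad \phi'_a(x_i)=\phi_b(x_i)\quad(i\notin R).
\]
In particular $\phi'_a\in\sigma$.

(5) We obtain a contradiction by showing that $\phi'$ is decomposable.

Suppose first that $\phi_b(x_i)>0$ for some $i\notin R$. Then \eqref{eq:frozen} shows that
every descendant of $b$ is joined to $b$ by exactly one path. So $I$ is the direct sum of
the ideals generated by the vertices $a$. Condition~(3) then implies that each
$\phi'_a\otimes a$ maps $F$ into $G$. Let $t$ be the least positive integer with
$t\phi'_a\in N$. Then $t$ divides $T$ and $\phi'_a(F)+\ZZ=\frac1t\ZZ$, so $a/t\in G$. Hence
$\phi'_a\otimes a=t\phi'_a\otimes(a/t)$ is elementary.

Otherwise $\phi_b\in N^R$, so $R$ is admissible, and each $\phi'_a$ lies in $N_0\cap N^R$.
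Write $\phi'_a=n_a+\sum_j\alpha_{aj}w_j$ with $n_a\in N\cap N^R$ and
$\alpha_{aj}\in[0,1)\cap\frac1{q_j}\ZZ$. Put $e=\sum_aa$ and $c_j=\sum_a\alpha_{aj}a$. Then
$0\le c_j\le e$ and $q_jc_j\in H$. The map
$\sum_jw_j\otimes c_j=\phi'-\sum_an_a\otimes a$ takes $F$ into $G$, and the $w_j$ extend to a
basis of $N$, so $c_j\in G$. We have
\[
\phi'=\sum_a(n_a-dz)\otimes a+\sum_{j=1}^d\Big((z+w_j)\otimes c_j+z\otimes(e-c_j)\Big).
\]
For $i\in R$, \eqref{eq:M} gives $(n_a-dz)(x_i)\ge M-K-2d\,z(x_i)>0$. So the terms of the
first sum are elementary with $t=1$. Those of the second are elementary with $t=q_j$ by the
choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Suppose that (1) holds. Then $G$ is a dimension group. Each ideal is the limit of the
coordinate summands that map into it. So $G_I/H_I\to G/H$ is a direct limit of split
injections, and its image is pure. This gives~(2).

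Suppose that (2) holds. The group $G_{I+J}$ is generated by its positive elements, each of
which is dominated by an element of $H_I^++H_J^+$. So Riesz decomposition in $G$ gives~(3).

Suppose that (3) holds, and enumerate $G^+$. We construct diagonal pairs and morphisms into
$(G,H)$ inductively, starting from the zero pair. Given one, let $x_1,\dots,x_r$ consist of
the images of its standard generators and the next element in the enumeration. Let $F$ be
the subgroup of $G$ that they generate, let $F_0=F\cap H$, and apply Lemma~\ref{lem:shen} to
the inclusion. The next pair is $(\bigoplus_l\frac1{t_l}\ZZ,\bigoplus_l\ZZ)$, whose $l$th
generator $1/t_l$ is sent to $y_l$. The connecting map is the map into $F$ followed by
$x\mapsto(u_l(x)/t_l)_l$. Since the connecting maps factor through subgroups of $G$, the
limit injects into $G$. Its positive cone maps onto $G^+$. Its distinguished subgroup maps
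onto $H$, because each $F\cap H$ is carried into $\bigoplus_l\ZZ$.
\end{proof}

\section{Higher-rank Bratteli diagrams and their \texorpdfstring{$C^*$}{C*}-algebras}
\label{sec:K}

\begin{defn}\label{def:BD}
Let $k\ge1$. A \emph{rank-$(k+1)$ Bratteli diagram} is a row-finite $(k+1)$-graph $\Lambda$
with no sources, together with a partition of $\Lambda^0$ into finite nonempty \emph{levels}
$\Lambda^0_n$, $n\ge1$, such that
\begin{enumerate}
\item an edge of degree $e_{k+1}$ with range in $\Lambda^0_n$ has its source in
$\Lambda^0_{n+1}$, and every vertex outside $\Lambda^0_1$ is the source of such an edge; and
\item for $i\le k$, each vertex is the range of exactly one edge of degree $e_i$ and the
source of exactly one, and the two ends of such an edge lie in the same level.
\end{enumerate}
\end{defn}

For $k=1$ these are the rank-2 Bratteli diagrams of infinite depth in \cite{PRRS}, with the
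colours interchanged. Those of finite depth give circle algebras and play no role here.

Call a path \emph{vertical} if its degree lies in $\NN e_{k+1}$. For $x\in\Lambda^0$ and
$h\in\NN^k$, let $\lambda(x,h)$ be the only path of degree $(h,0)$ with range $x$. For a
vertical path $\mu$, define $\mu+h$ by the factorisation
\[
\mu\,\lambda(s(\mu),h)=\lambda(r(\mu),h)\,(\mu+h).
\]
By~(2), the maps $\mu\mapsto\mu+h$ are bijections. So they extend to a level-preserving
action of $\ZZ^k$ on the ordinary Bratteli diagram formed by the vertical edges. Conversely,
every such action arises from a rank-$(k+1)$ Bratteli diagram, namely the crossed-product
graph of \cite{FPS}. Its paths are pairs $(\mu,h)$, with source $s(\mu)+h$ and composition
$(\mu,h)(\nu,h')=(\mu(\nu-h),h+h')$.

Let $E^0_n$ be the set of orbits in $\Lambda^0_n$. For an orbit $v$, let $S_v\le\ZZ^k$ be the
stabiliser of its vertices, and let $w(v)=|v|=[\ZZ^k:S_v]$. If $u$ is an orbit at a later
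level, let $m(v,u)$ be the number of vertical paths with range in $v$ and with source a given
vertex of $u$.

Fix $c\in Z^2(\Lambda,\TT)$ and write $A=C^*(\Lambda,c)$. We restrict the gauge action to
$\TT^k=\TT^k\times\{1\}$. The sums $W_i=\sum_xs_{\lambda(x,e_i)}$ are unitary multipliers of
$A$. Put $W^h=W_1^{h_1}\cdots W_k^{h_k}$ for $h\in\ZZ^k$. The defining relations give
\begin{equation}\label{eq:W}
(W^h)^*s_\mu W^h\in\TT s_{\mu+h}\quad\text{and}\quad s_xW^hW^{h'}\in\TT s_xW^{h+h'}
\end{equation}
for vertical $\mu$ and $x\in\Lambda^0$. So for $x\in v$, the elements $U_{x,h}=s_xW^h$,
$h\in S_v$, form a projective unitary representation of $S_v$ in $s_xAs_x$. Its commutator
bicharacter $\omega_v$ does not depend on $x$, because
$(W^g)^*U_{x,h}W^g\in\TT U_{x+g,h}$. It is determined by the formula
\[
\omega_v(h,h')=c\big(\lambda(x,h),\lambda(x,h')\big)\,
\overline{c\big(\lambda(x,h'),\lambda(x,h)\big)},\qquad h,h'\in S_v\cap\NN^k.
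\]
If $h$ and $h'$ fix a vertical edge $e$, then $W^h$ and $W^{h'}$ commute with $s_e$ up to
scalars, so their multiplicative commutator commutes with $s_e$. Hence
\begin{equation}\label{eq:omega}
\omega_v=\omega_u\text{ on the stabiliser of $e$, whenever $r(e)\in v$ and $s(e)\in u$.}
\end{equation}

Choose alternating forms $\theta_v$ on $\RR^k$ with $\omega_v=e^{2\pi i\theta_v}$ on $S_v$,
and define
\[
L_v=\frac1{w(v)}\exp(\iota_{\theta_v})\Ext S_v\subseteq\Ext\RR^k.
\]
Let $L^0_v$ and $L^1_v$ be the even and odd parts of $L_v$, and let
$L_v^+=\{0\}\cup\{a\in L_v^0:\rho(a)>0\}$. We write $a\delta_v$ for the element $a$ placed in
the summand indexed by $v$. We can now state the main theorem.

\begin{thm}\label{thm:K}
Let $\Lambda$ be a rank-$(k+1)$ Bratteli diagram, let $c\in Z^2(\Lambda,\TT)$, and let
$A=C^*(\Lambda,c)$. Then $m(v,u)L_v\subseteq L_u$ for $v\in E_n^0$ and $u\in E^0_{n+1}$, and
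for $i=0,1$ we have
\[
K_i(A)\cong\varinjlim\Big(\bigoplus_{v\in E^0_n}L^i_v,\ M_n\Big),\qquad
M_n(a\delta_v)=\sum_{u\in E^0_{n+1}}m(v,u)\,a\,\delta_u.
\]
For $x\in v$, the class $[s_x]$ corresponds to $\frac1{w(v)}\delta_v$. Let $Q$ be the union
of the images of the cones $\bigoplus_vL_v^+$. Then $kQ\subseteq K_0(A)^+\subseteq Q$.
Moreover $K_0(A)^+=Q$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k\le3$;
\item[(b)] no $\theta_v$ is rational;
\item[(c)] no corner $s_xAs_x$ has a nonzero finite-dimensional representation.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:PSS}
The $3$-graph $\Lambda_E$ of \cite{PSS} is built from a Bratteli diagram $E$ without multiple
edges and weights $w(v)$ such that $w(r(e))$ divides $w(s(e))$. Each vertex $v$ is replaced by
$\ZZ/w(v)\ZZ$, on which $h\in\ZZ^2$ acts by adding $h_1+h_2$, and each edge is replaced by the
graph of the reduction map. So $S_v=\{h:h_1+h_2\in w(v)\ZZ\}$, and $m$ is the incidence matrix
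of $E$. For their cocycle $d_*c^3_\theta$ we may take $\theta_v(e_2,e_1)=\theta$, and then
\[
L_v^0=\tfrac1{w(v)}\ZZ+\ZZ(\theta+e_2\wedge e_1),\qquad
L_v^1=\ZZ e_1+\ZZ\,\tfrac{(w(v)-1)e_1+e_2}{w(v)}.
\]
If $\theta$ is irrational, then $\rho$ identifies $L_v^0$ with $\frac1{w(v)}\ZZ+\theta\ZZ$. In
the displayed bases the inclusion $L^1_v\subseteq L^1_u$ has matrix
$\bigl(\begin{smallmatrix}1&1-l\\0&l\end{smallmatrix}\bigr)$, where $l=w(u)/w(v)$. These are
the direct systems of \cite[Theorem~5.4]{PSS}.
\end{rmk}

\begin{rmk}
Condition~(c) holds if $A$ is simple, because $s_xAs_x$ is infinite dimensional. It also
holds if $A$ has real rank zero (Theorem~\ref{thm:rr0}). Some condition is needed when
$k\ge4$. The trivial action on a single infinite path gives an algebra Morita equivalent to
$C(\TT^k)$. Then $K^0(\TT^k)$ contains classes other than $1$ with rank one and vanishing
first Chern class, and these are not positive.
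\end{rmk}

The proof uses the following decomposition, which extends those of
\cite[Section~3]{PRRS} and \cite[Theorem~4.4]{PSS}. Let $P=\sum_{x\in\Lambda_1^0}s_x$, let
$Y_v$ be the set of vertical paths with range in $\Lambda_1^0$ and source in $v$, and let
\[
A_v=\clsp\{s_\mu W^hs_\nu^*:\mu,\nu\in Y_v,\ h\in\ZZ^k\},\qquad
1_v=\sum_{\mu\in Y_v}s_\mu s_\mu^*.
\]

\begin{lemma}\label{lem:limit}
The projection $P$ is full in $A$. The algebras $A^{(n)}=\bigoplus_{v\in E_n^0}A_v$ increase,
have unit $P$, and have dense union in $PAP$. For $x\in v$, the $U_{x,h}$ generate a copy
$\Tt_x$ of $\Tt(S_v,\theta_v)$, and there is an isomorphism $M_{Y_v}(s_xAs_x)\cong1_vA1_v$
carrying $M_{Y_v}(\Tt_x)$ onto $A_v$. The $\TT^k$-invariant traces on $A_v$ are the multiples
of $\tau_v:=\frac1{w(v)}\Tr\otimes\tr$.
\end{lemma}
\begin{proof}
Every vertex is the source of a vertical path with range in $\Lambda_1^0$, so $P$ is full. The
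canonical map $\Tt(S_v,\theta_v)\to\Tt_x$ is nonzero and equivariant, hence injective. For
$\mu\in Y_v$ choose $g_\mu\in\ZZ^k$ with $s(\mu)+g_\mu=x$, and let $t_\mu=s_\mu W^{g_\mu}$. Then
$t_\mu^*t_\nu=\delta_{\mu,\nu}s_x$ and $\sum_\mu t_\mu t_\mu^*=1_v$. By \eqref{eq:W}, the map
$(a_{\mu\nu})\mapsto\sum t_\mu a_{\mu\nu}t_\nu^*$ is the required isomorphism. The $t_\mu$ are
homogeneous for the gauge action, so $\tau_v$ is invariant. Any trace on $A_v$ is determined by
its restriction to a diagonal corner, and $\tr$ is the only invariant state there.

The $1_v$, $v\in E_n^0$, are mutually orthogonal with sum $P$. If $s_\mu W^hs_\nu^*\ne0$, then
$s(\nu)=s(\mu)+h$, and \eqref{eq:W} gives scalars $z_e\in\TT$ such that
\begin{equation}\label{eq:incl}
s_\mu W^hs_\nu^*=\sum_{e\in s(\mu)\Lambda^{e_{k+1}}}z_e\,s_{\mu e}W^hs_{\nu(e+h)}^*.
\end{equation}
So $A^{(n)}\subseteq A^{(n+1)}$. Finally, $PAP$ is densely spanned by the $s_\alpha s_\beta^*$
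with $r(\alpha),r(\beta)\in\Lambda^0_1$ and $s(\alpha)=s(\beta)$. Factorising $\alpha$ and
$\beta$ with their vertical parts first shows that each of these lies in some $A_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For $\mu\in Y_v$, the map $a\mapsto s_\mu as_\mu^*$ is an equivariant isomorphism of
$\Tt_{s(\mu)}$ onto a full corner of $A_v$, and it pulls $\tau_v$ back to $\tr/w(v)$. By
\eqref{eq:Elliott} and \eqref{eq:natural}, $\ch_{\tau_v}$ is therefore an isomorphism of
$K_*(A_v)$ onto $L_v$, and it sends $[s_\mu s_\mu^*]$ to $1/w(v)$.

Let $v\in E_n^0$ and $u\in E^0_{n+1}$. The partial connecting map $\phi\colon A_v\to A_u$,
$a\mapsto a1_u$, is equivariant, so $\tau_u\circ\phi$ is a multiple of $\tau_v$. There are
$m(v,u)w(u)$ vertical edges with range in $v$ and source in $u$, and their ranges are evenly
distributed over $v$. So \eqref{eq:incl} gives
\[
\tau_u\big(\phi(s_\mu s_\mu^*)\big)=\frac{m(v,u)w(u)}{w(v)}\cdot\frac1{w(u)}
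=m(v,u)\,\tau_v(s_\mu s_\mu^*).
\]
Hence $\tau_u\circ\phi=m(v,u)\tau_v$, and \eqref{eq:natural} gives
$\ch_{\tau_u}\circ\,\phi_*=m(v,u)\ch_{\tau_v}$. The description of the groups now follows from
Lemma~\ref{lem:limit} and continuity of $K$-theory.

Since $\tau_v$ is faithful, $K_0(A_v)^+\subseteq L_v^+$. If $\theta_v$ is not rational, then
equality holds by Theorem~\ref{thm:tori}(2). If $\theta_v$ is rational, then $A_v$ is Morita
equivalent to $C(\TT^k)$, and $\rho$ corresponds to a positive multiple of the rank. On a finite
complex of dimension $k$, every $K$-theory class of rank at least $(k-1)/2$ is the class of a
vector bundle \cite[Chapter~9]{Hus}. This proves that $kQ\subseteq K_0(A)^+\subseteq Q$, and that
$K_0(A)^+=Q$ in cases (a) and~(b).

Suppose that (c) holds, and let $0\ne a\in L_v^+$. The least dimension of an irreducible
representation of $1_vA^{(N)}1_v$ tends to infinity with $N$. Otherwise a limit along an
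ultrafilter would give a nonzero finite-dimensional representation of
$1_vA1_v\cong M_{Y_v}(s_xAs_x)$. Now suppose that $u\in E_N^0$, that $\theta_u$ is rational and
that $m(v,u)\ne0$. The rank of the image of $a$ in $K_0(A_u)$ is $\rho(a)/\tau_v(1_v)$ times the
rank of the image of $1_v$, and the latter rank is the dimension of an irreducible representation
of $1_vA^{(N)}1_v$. So for large $N$ all these ranks exceed $k$, and the image of $a$ in
$K_0(A^{(N)})$ is positive.
\end{proof}

\section{Traces and real rank zero}\label{sec:traces}

We keep the notation of Section~\ref{sec:K}. To apply Elliott's theorem we need to know when $A$
has real rank zero, and that $PAP$ is then an A$\TT$ algebra.

\begin{thm}\label{thm:rr0}
The algebra $A$ has real rank zero if and only if, for every orbit $v$ and every $x\in v$,
\begin{equation}\label{eq:traces}
\tau(U_{x,h})=0\quad\text{for all $h\in S_v\setminus\{0\}$ and all tracial states $\tau$ of
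$s_xAs_x$.}
\end{equation}
In this case $PAP$ is an A$\TT$ algebra, no $s_xAs_x$ has a nonzero finite-dimensional
representation, and each ideal of $PAP$ meets each $A_v$ in either $0$ or $A_v$.
\end{thm}

Let $Z_v=\{h\in S_v:\omega_v(h,S_v)=1\}$. Condition~\eqref{eq:traces} is automatic for
$h\notin Z_v$. In particular it holds if $k=2$ and no $\theta_v$ is rational.

In general the $A_v$ are neither homogeneous nor A$\TT$, so we need two lemmas before we can
use~(A1).

\begin{lemma}\label{lem:lift}
Let $X_i\to X$ be finitely many connected finite coverings of a torus, let the $F_i$ be circle
algebras, and let $D=\varinjlim D_j$. Every $C(X)$-linear homomorphism
$\bigoplus_iC(X_i)\otimes F_i\to C(X)\otimes D$ is a point-norm limit of homomorphisms that factor
through the algebras $C(X)\otimes D_j$.
\end{lemma}
\begin{proof}
Choose a finite regular covering $\tilde X\to X$ with group $\Delta$ such that
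$X_i=\tilde X/\Delta_i$ for subgroups $\Delta_i$. Let $F=\bigoplus_iC(\Delta/\Delta_i)\otimes F_i$,
so that the domain is $(C(\tilde X)\otimes F)^\Delta$. Pulling back to $\tilde X$, we see that the
given map is obtained from an equivariant homomorphism $\psi\colon F\to C(\tilde X)\otimes D$ by
extending $C(\tilde X)$-linearly and restricting to fixed points. So it suffices to approximate
$\psi$ by equivariant homomorphisms into the $C(\tilde X)\otimes D_j$.

Giving $\psi$ is the same as giving homomorphisms $\psi_i\colon F_i\to C(X_i)\otimes D$ such that
all the translates $g\cdot\psi_i(1)$, $g\in\Delta/\Delta_i$, are mutually orthogonal. By
semiprojectivity we can approximate the $\psi_i$ by homomorphisms $\psi_i'$ into
$C(X_i)\otimes D_j$. After increasing $j$, the translates $q_1,\dots,q_l$ of the $\psi_i'(1)$ are
almost orthogonal. Let $y$ be the row $(q_1,\dots,q_l)$. Then $y^*y$ is close to the projection
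$\operatorname{diag}(q_1,\dots,q_l)$ and lies in the corner that it defines. So the invariant
element $b=yy^*=\sum_sq_s$ has its nonzero spectrum close to $1$, and
$q_sb^{-1}q_t=\delta_{s,t}q_s$, where the inverse is taken on the support of $b$. Hence the maps
$b^{-1/2}\psi_i'(\cdot)b^{-1/2}$ are homomorphisms into $C(X_i)\otimes D_j$ that are close to the
$\psi_i'$ and satisfy the orthogonality condition.
\end{proof}

\begin{lemma}\label{lem:AH}
The algebra $PAP$ is a direct limit of finite direct sums of algebras $pM_n(C(X))p$, where the $X$
are compact metric spaces of dimension at most $k+1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:tori}(3), $A_v\otimes\Kk\cong C(X_v)\otimes D_v$, where $X_v=\widehat{Z_v}$
and $D_v$ is a limit of circle algebras $F_{v,j}$. So $A^{(n)}\otimes\Kk$ is the limit over $j$ of
the algebras $C_{n,j}=\bigoplus_{v\in E_n^0}C(X_v)\otimes F_{v,j}$. We claim that each map
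$C_{n,j}\to A^{(n+1)}\otimes\Kk$ is a point-norm limit of homomorphisms that factor through the
$C_{n+1,j'}$.

Fix $u\in E^0_{n+1}$. Let $o$ be an orbit of vertical edges with sources in $u$, and let $v$ be the
orbit containing their ranges. Let $p_o$ be the sum of the $s_{\mu e}s_{\mu e}^*$ with
$\mu\in Y_v$ and $e\in o$. By \eqref{eq:incl}, the $p_o$ commute with $A^{(n)}$, and they sum to
$1_u$. So $A^{(n)}\to A_u$ is the orthogonal sum of the maps $\phi_o\colon A_v\to A_u$,
$a\mapsto ap_o$.

Let $Z_o$ be the intersection of $Z_v$, $Z_u$ and the stabiliser of the edges in $o$. By
\eqref{eq:omega} it has finite index in both $Z_v$ and $Z_u$. The centre $C(X_v)$ of $A_v$ is
generated by a unitary representation $h\mapsto V_{v,h}$ of $Z_v$, in which $V_{v,h}$ is a linear
combination of the $s_\mu W^hs_\mu^*$. For $h\in Z_o$, equation~\eqref{eq:incl} shows that
$\phi_o(V_{v,h})V_{u,h}^*$ is a linear combination of the projections $s_{\mu e}s_{\mu e}^*$ under
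$p_o$. It commutes with $A_v$, and \eqref{eq:incl} shows that any two of these projections are
linked by an element of $A_v$. So it equals $\chi(h)p_o$ for a character $\chi$ of $Z_o$.

Thus $\phi_o$ is $C(\widehat{Z_o})$-linear with respect to finite coverings
$X_v\to\widehat{Z_o}\leftarrow X_u$, the first of which incorporates a translation by
$\chi^{-1}$. Hence $\phi_o\otimes\id_\Kk$ is the pullback
$C(X_v)\otimes D_v\to C(X_v\times_{\widehat{Z_o}}X_u)\otimes D_v$ followed by a $C(X_u)$-linear
homomorphism into $C(X_u)\otimes D_u$. The fibre product is a finite covering of $X_u$. The claim
follows by applying Lemma~\ref{lem:lift} to the components of all these fibre products at once.

We can now choose $j_n$ and homomorphisms $C_{n,j_n}\to C_{n+1,j_{n+1}}$ inductively, so that the
maps into $PAP\otimes\Kk$ are compatible to within $2^{-n}$ on finite generating sets. We take each
such set to contain the image of the preceding one. By increasing $j_n$, we also arrange that it
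approximates to within $2^{-n}$ the first $n$ terms of a fixed dense sequence whose $l$th term lies
in $A^{(l)}\otimes\Kk$. This one-sided approximate intertwining yields a surjection
$\varinjlim C_{n,j_n}\to PAP\otimes\Kk$. So $PAP\otimes\Kk$ is a direct limit of quotients of the
$C_{n,j_n}$. These are finite direct sums of matrix algebras over closed subsets of tori of
dimension at most $k+1$. Passing to a corner completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr0}]
If $A$ has real rank zero, then the projections of $s_xAs_x$ span a dense subspace. Each is
homotopic to its images under $\TT^k$. So every trace is invariant, and \eqref{eq:traces} follows.

Now assume \eqref{eq:traces}. Fix $v$ and let $B=1_vA1_v$. By Lemma~\ref{lem:limit}, every tracial
state of $B$ restricts on $A_v$ to the normalisation of the faithful trace $\tau_v$. Every nonzero
quotient of $1_vA^{(N)}1_v$ has a tracial state by Theorem~\ref{thm:tori}(3). By compactness, so
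does every nonzero quotient of $B$. Hence each proper ideal of $B$ has zero intersection with the
infinite-dimensional algebra $A_v$. This proves the assertions about ideals and finite-dimensional
representations. In particular, each ideal of $PAP$ is generated by the projections $1_v$ that it
contains. Its $K$-theory is torsion free by Theorem~\ref{thm:K}, so $PAP$ is A$\TT$ by
Lemma~\ref{lem:AH} and~(A1).

By (A2) and continuity of the Cuntz semigroup, it remains to show the following: if $a$ is a
positive matrix over $A_v$ and $\epsilon>0$, then $(a-\epsilon)_+\precsim p\precsim a$ for some
projection $p$ over $B$. If the spectrum of $a$ omits a point of $(0,\epsilon)$, a spectral
projection will do. Otherwise $\alpha:=d_\tau((a-\epsilon)_+)$ is strictly less than
$\beta:=d_\tau(a)$, and these numbers do not depend on the tracial state $\tau$ of $B$. The unital
A$\TT$ algebra $B$ has no nonzero finite-dimensional representation. So the matrix sizes in a
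unital presentation by circle algebras tend to infinity. Hence there is a projection $p$ over $B$
with $\alpha<\tau(p)<\beta$ for all $\tau$. Both $p$ and $a$ are full, because every nonzero
quotient of $B$ has a tracial state. Now (A2) gives $(a-\epsilon)_+\precsim p\precsim a$.
\end{proof}

Suppose that $A$ has real rank zero, and let $I$ be an ideal of $PAP$. By Theorem~\ref{thm:rr0},
the set $E_I=\{v:A_v\subseteq I\}$ is closed under passing to descendants, and
\begin{equation}\label{eq:ideals}
K_i(I)=\varinjlim\Big(\bigoplus_{v\in E_I\cap E_n^0}L^i_v,\ M_n\Big).
\end{equation}

\section{Realisation by rank-2 Bratteli diagrams}\label{sec:range}

The algebra of a Bratteli diagram has a full projection, so up to Morita equivalence there is no
loss in considering unital algebras.

\begin{thm}\label{thm:range}
Let $B$ be a nonzero unital A$\TT$ algebra of real rank zero. The following are equivalent.
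\begin{enumerate}
\item $B$ is Morita equivalent to $C^*(\Gamma)$ for a rank-2 Bratteli diagram $\Gamma$.
\item $B$ is Morita equivalent to $C^*(\Gamma,c)$ for a rank-2 Bratteli diagram $\Gamma$ and some
$c\in Z^2(\Gamma,\TT)$.
\item There is an injective homomorphism $j\colon K_1(B)\to K_0(B)$ such that
\begin{enumerate}
\item[(i)] $jK_1(I)\subseteq K_0(I)$ with torsion quotient, for every ideal $I$;
\item[(ii)] $K_0(I)/jK_1(I)$ is pure in $K_0(B)/jK_1(B)$, for every ideal $I$; and
\item[(iii)] $jK_1(B)$ has Riesz interpolation in the order inherited from $K_0(B)$.
\end{enumerate}
\end{enumerate}
In particular, a simple $B$ satisfies \textup{(1)} if and only if $K_1(B)$ is isomorphic to a
subgroup of $K_0(B)$ that has torsion quotient and Riesz interpolation.
\end{thm}

Since $K_1(B/I)$ is torsion free, (i) implies that
\begin{equation}\label{eq:cap}
jK_1(I)=jK_1(B)\cap K_0(I).
\end{equation}
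So the first group in (ii) is indeed a subgroup of the second.

\begin{proof}
Clearly (1) implies~(2). For $k=1$ we have $L_v^0=\frac1{w(v)}\ZZ$ and $L_v^1=\ZZ e_1$. So if (2)
holds, then $e_1\mapsto1$ induces an injection $j$ such that $(K_0(B),jK_1(B))$ is a limit of
diagonal pairs. Now (3) follows from \eqref{eq:ideals} and Theorem~\ref{thm:pairs}.

Suppose that (3) holds. Then $(G,H)=(K_0(B),jK_1(B))$ is a pair, and its ideals are the rational
spans of the $K_0(I)$. By Theorem~\ref{thm:pairs} it is a limit of diagonal pairs
$(\bigoplus_{v\in E^0_n}\frac1{w(v)}\ZZ,\ZZ^{E_n^0})$, for some finite sets $E_n^0$ and positive
integers $w(v)$. We discard the generators with zero image in $G$, and start at a stage where
$[1_B]$ is represented by a positive element. Since $[1_B]$ is an order unit, we may also discard
the generators that do not descend from the first stage. The connecting maps and their composites
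are given by nonnegative integers $m(v,u)$. With respect to the generators
$g_v=\frac1{w(v)}\delta_v$, their entries are the integers $a(v,u)=m(v,u)w(u)/w(v)$.

We claim that for each $v$, the value $a(v,u)=1$ occurs at only finitely many stages. Suppose not.
Let $K_0(I)$ be the order ideal generated by $g_v$. A limit along an ultrafilter of the
$g_u$-coordinates at such vertices $u$ is a positive homomorphism $f\colon K_0(I)\to\ZZ$ with
$f(g_v)=1$. Let $K_0(J)$ be the order ideal generated by the positive elements of $\ker f$. In
$K_0(I/J)$ the order unit $g_v$ is a minimal nonzero positive element. It is therefore the class of
a full minimal projection over $I/J$. By real rank zero the corresponding corner is $\CC$, so
$K_0(I/J)=\ZZ$ and $K_1(I/J)=0$. But (i) implies that these two groups have the same rank. This
proves the claim.

By telescoping, we may therefore assume that $a(v,u)$ is zero or at least $n$ whenever $v\in E_n^0$
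and $u\in E^0_{n+1}$. Form a Bratteli diagram by replacing each $v$ by the set $\ZZ/w(v)\ZZ$. If
$m(v,u)\ne0$, put $l=a(v,u)w(v)=m(v,u)w(u)$, and take $\ZZ/l\ZZ$ as the set of edges between $v$
and $u$. The range and source maps are reduction modulo $w(v)$ and modulo $w(u)$. Let $\ZZ$ act by
translation, and let $\Gamma$ be the resulting rank-2 Bratteli diagram. Its orbit sizes and
multiplicities are the given $w(v)$ and $m(v,u)$.

A nonzero integer $h$ fixes no vertical edge whose range lies beyond level $|h|$. So given a vertex
$x$, we can write $s_x=\sum_\mu s_\mu s_\mu^*$, where $\mu$ runs over vertical paths of a fixed
length and $\mu+h\ne\mu$ for all of them. By \eqref{eq:W}, each $s_\mu^*U_{x,h}s_\mu$ is zero. Hence
every trace on $s_xC^*(\Gamma)s_x$ vanishes on $U_{x,h}$. By Theorem~\ref{thm:rr0},
$PC^*(\Gamma)P$ is an A$\TT$ algebra of real rank zero. By Theorem~\ref{thm:K}, its ordered
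$K_0$-group is $G$ and its $K_1$-group is $H$. By \eqref{eq:ideals}, the $K_1$-group of each ideal
is the intersection of its $K_0$-group with $H$. Comparing with \eqref{eq:cap}, we obtain (1)
from~(A3).
\end{proof}

Theorems \ref{thm:K}, \ref{thm:rr0} and~\ref{thm:range} together give a criterion for any twisted
algebra $C^*(\Lambda,c)$ of real rank zero to come from a rank-2 diagram. We now give a condition on
$\Lambda$ under which it holds for every such cocycle. Say that $\Lambda$ is \emph{of covering type}
if each vertical edge has the same stabiliser as its source. This means that each orbit of vertical
edges is the graph of a covering map between the $k$-graphs at its two ends, as in
\cite[Section~4]{PSS}.

\begin{thm}\label{thm:cover}
Let $\Lambda$ be a rank-$(k+1)$ Bratteli diagram of covering type, and suppose that some nonzero
$f\in\ZZ^k$ fixes every vertex. Let $c\in Z^2(\Lambda,\TT)$. If $C^*(\Lambda,c)$ has real rank zero,
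then it is Morita equivalent to $C^*(\Gamma)$ for a rank-2 Bratteli diagram $\Gamma$.
\end{thm}
\begin{proof}
Each connected component of $\Lambda$ meets the first level, so there are finitely many. We may
treat them separately, and so assume that $\Lambda$ is connected. If $v\in E_n^0$, $u\in E^0_{n+1}$
and $m(v,u)\ne0$, then $S_u\subseteq S_v$, and \eqref{eq:omega} shows that $\omega_u$ is the
restriction of $\omega_v$. So we can choose every $\theta_u$ from the finitely many forms chosen at
the first level. The forms at adjacent orbits differ by a form that is integral on a subgroup of
finite index. By connectedness, all differences $\theta_v-\theta_u$ are therefore rational. Fix an
orbit $v_0$. After replacing $f$ by a multiple, we may assume that
$(\theta_{v_0}-\theta_v)(f,\cdot)$ is integral on $\ZZ^k$ for every $v$.

Using the standard inner product, define an odd operator on $\Ext\RR^k$ by
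\[
J=\varepsilon_f+\iota_\eta,\qquad\text{where }\eta=\theta_{v_0}(f,\cdot)+\langle f,\cdot\rangle.
\]
Then $J^2$ is multiplication by the positive integer $d=\eta(f)=\langle f,f\rangle$. For any
alternating form $\theta$ we have $[\iota_\theta,\varepsilon_f]=\iota_{\theta(f,\cdot)}$, and
$\iota_\theta$ commutes with every contraction. Hence
\[
\exp(-\iota_{\theta_v})\,J\exp(\iota_{\theta_v})=\varepsilon_f+\iota_{\eta-\theta_v(f,\cdot)}.
\]
The right-hand side preserves $\Ext S_v$, because $f\in S_v$ and $\eta-\theta_v(f,\cdot)$ is
integral. So $JL_v\subseteq L_v$ for all $v$, and
\[
dL^0_v\subseteq JL_v^1\subseteq L_v^0.
\]

Let $B=PAP$, which is A$\TT$ by Theorem~\ref{thm:rr0}. The entries of the maps $M_n$ are scalars, so
$J$ induces an injection $j\colon K_1(B)\to K_0(B)$. We check the conditions of
Theorem~\ref{thm:range}(3). By \eqref{eq:ideals}, $dK_0(I)\subseteq jK_1(I)\subseteq K_0(I)$ for
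every ideal $I$, which gives~(i). The same formula shows that both of the maps
\[
\frac{K_0(I)}{jK_1(I)}\to\frac{K_0(B)}{jK_1(B)}\qquad\text{and}\qquad
\frac{jK_1(I)}{dK_0(I)}\to\frac{jK_1(B)}{dK_0(B)}
\]
are direct limits of inclusions of direct summands. So their images are pure, and the first
gives~(ii). For ideals $I$ and $I'$, the $A_v$ with $v\in E_I\cup E_{I'}$ span a dense subspace of
$I+I'$, so $K_1(I+I')=K_1(I)+K_1(I')$. In view of \eqref{eq:cap}, the pair $(jK_1(B),dK_0(B))$
therefore satisfies Theorem~\ref{thm:pairs}(3). Hence $jK_1(B)$ is a dimension group in the
inherited order, which gives~(iii).
\end{proof}

\begin{cor}\label{cor:PSS}
Let $\Lambda_E$ be the $3$-graph associated in \cite{PSS} to a singly connected weighted Bratteli
diagram $E$, cofinal or not, and let $c\in Z^2(\Lambda_E,\TT)$. If $C^*(\Lambda_E,c)$ has real rank
zero, then it is Morita equivalent to the $C^*$-algebra of a rank-2 Bratteli diagram. This applies
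whenever no $\theta_v$ is rational, and in particular to $c=d_*c^3_\theta$ with $\theta$ irrational.
\end{cor}
\begin{proof}
By Remark~\ref{rmk:PSS}, $\Lambda_E$ is of covering type and $(1,-1)$ fixes every vertex. Now apply
Theorems \ref{thm:cover} and~\ref{thm:rr0}.
\end{proof}

\section{Examples}\label{sec:eg}

We show that neither the vector $f$ nor real rank zero can be omitted from
Theorem~\ref{thm:cover}. The first example is a twisted version of the higher-rank Bunce--Deddens
algebras of \cite{KPS08}.

\begin{eg}
Let $k$ be even, and let $S_1\supseteq S_2\supseteq\cdots$ be subgroups of $\ZZ^k$ of finite index
$w_n$. Let $\Lambda$ have levels $\ZZ^k/S_n$, with one vertical edge joining each vertex to its image
in the preceding level. Let $c$ be any cocycle for which $A=C^*(\Lambda,c)$ has real rank zero. Then
$A$ is simple by Theorem~\ref{thm:rr0}. We claim that \emph{$A$ is Morita equivalent to the algebra
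of a rank-2 Bratteli diagram if and only if $\bigcap_nS_n\ne0$.}

Sufficiency is Theorem~\ref{thm:cover}. For necessity, note that we can use the same form $\theta_v$
at every level. So $K_*(A)\cong\bigcup_n\frac1{w_n}\Ext S_n$ as a graded group. The component of
degree $k$ is $\ZZ\,e_1\wedge\dots\wedge e_k$, so $K_0(A)$ maps onto $\ZZ$. If $K_1(A)$ embeds in
$K_0(A)$ with torsion quotient, it too has a nonzero homomorphism to $\ZZ$. Under the pairing given
by the top coefficient of the exterior product, the lattice dual to $\frac1{w_n}\Ext^{\odd}S_n$ is
$\Ext^{\odd}S_n$. So $\bigcap_n\Ext^pS_n\ne0$ for some odd $p$. Contracting with $p-1$ suitable
coordinate functionals gives a nonzero element of $\bigcap_nS_n$.

For instance, take $k=2$ and $S_n=2^n\ZZ^2$, and pull $c$ back from the irrational rotation cocycle
on $\ZZ^2$. Then $A$ is simple and has real rank zero, but does not come from a rank-2 diagram.
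\end{eg}

The second example uses diagonal connecting maps in the style of Goodearl \cite{Goo}. Related trace
computations for rank-2 diagrams appear in \cite{PRRS}.

\begin{eg}
Let $k\ge2$. Let $E$ have $2^n$ vertices at level $n$, with exactly one edge between any two vertices
in consecutive levels. Let $\Lambda=E^*\times\NN^k$, which corresponds to the trivial action of
$\ZZ^k$. For $k=2$ this is the $3$-graph $\Lambda_E$ of \cite{PSS} with all weights equal to $1$.
Choose a vertex $v_n$ at each level, and a sequence $(z_n)$ in $\TT^k$ all of whose tails are dense.
Let $\chi\colon E^*\to\TT^k$ be the functor that equals $z_n$ on edges with range $v_n$ and $1$ on
all other edges. Define a $2$-cocycle by
\[
c\big((\mu,h),(\nu,h')\big)=\chi(\nu)^h.
\]
We claim that \emph{$A=C^*(\Lambda,c)$ is simple, and is not Morita equivalent to $C^*(\Gamma,c')$
for any rank-$(l+1)$ Bratteli diagram $\Gamma$ with $l<k$ and any cocycle $c'$.}

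Here $\Tt_x=C(\TT^k)$ and $W^hs_\nu=\chi(\nu)^hs_\nu W^h$. The maps from $A^{(n)}$ to the summands of
$A^{(n+1)}$ all coincide, so its image lies in a diagonally embedded copy of one summand. Thus $PAP$
is the limit of matrix algebras over $C(\TT^k)$ under the maps
\[
g\mapsto\operatorname{diag}\big(g(z_n\,\cdot),g,\dots,g\big),
\]
with $2^n$ diagonal entries. The image at stage $N$ of a nonzero $g$ at stage $n$ has the translates
$g(z_i\,\cdot)$, $n\le i<N$, among its entries. So it vanishes nowhere when $N$ is large, and $A$ is
simple. Since $\TT^k$ is connected, all tracial states agree on projections over $PAP$.

A tracial state of $PAP$ is a sequence of probability measures $\mu_n$ on $\TT^k$ with
$\mu_n=\pi_n*\mu_{n+1}$, where $\pi_n=(1-2^{-n})\delta_1+2^{-n}\delta_{z_n}$. Since
$\sum_n\|\pi_n-\delta_1\|<\infty$, the convolutions $\Pi_n=\pi_n*\pi_{n+1}*\cdots$ converge in norm
and $\Pi_n\to\delta_1$. For the same reason every such sequence $(\mu_n)$ has a norm limit $\mu$, and
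then $\mu_n=\Pi_n*\mu$. So $\mu\mapsto(\Pi_n*\mu)_n$ is an affine homeomorphism from the probability
measures on $\TT^k$ onto the trace simplex. In particular the extreme boundary is homeomorphic to
$\TT^k$.

Suppose that $A$ is Morita equivalent to $C^*(\Gamma,c')$, where $\Gamma$ has rank $l+1$. Let $B$ be
the corner of $C^*(\Gamma,c')$ given by its first level. Then $B$ is a full corner in a matrix
algebra over $PAP$. So it has the same trace simplex, and its tracial states agree on projections. By
Lemma~\ref{lem:limit}, a $\TT^l$-invariant trace on $B$ is determined by its values on projections.
Hence there is only one invariant tracial state. It is the barycentre of the Haar measure on the
$\TT^l$-orbit of any extreme trace. In a simplex the representing measure on the extreme boundary is
unique, so there is only one such orbit. Thus $\TT^k$ is homeomorphic to a quotient group of $\TT^l$,
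and $l\ge k$.

The cocycle $c$ is trivial on every level. So for the graphs $\Lambda_E$, the restrictions of a
cocycle to the levels determine the ordered $K$-theory, by Theorem~\ref{thm:K}. They do not determine
the Morita equivalence class, since the untwisted algebra $C^*(E)\otimes C(\TT^2)$ is not simple.
\end{eg}

\end{document}
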